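\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SD}{\Sigma_{\mathcal D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
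\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\labelenumi}{\arabic{enumi})}

\title{Informativity of exact and noisy data for dynamic regulator design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the algebraic regulator problem for an unknown linear system on the basis of finitely many samples. Trentelman, van Waarde and Camlibel characterized the exact input-state data for which one static regulator serves all compatible systems. We allow linear regulators of arbitrary order, noisy data, and input-output data. We prove that a common regulator exists if and only if a common stabilizing controller exists and a finitely checkable condition holds at each eigenvalue of the exosystem. Neither a common Lyapunov function nor a rank condition on the data is assumed. For exact data the result covers every anti-stable exosystem. For noisy data it covers every exosystem with eigenvalues on the unit circle, and we show that it fails for all other anti-stable exosystems. The proof rests on a completion and connectedness theorem for the real structured singular value.
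\end{abstract}

\section{Introduction}

A finite set of measurements is usually explained by many systems. A controller computed from it carries a guarantee only if it works for all of them, and data that admit such a controller are called informative \cite{WETC}. In \cite{TWC} this idea was applied to the algebraic regulator problem \cite{FW,TSH}, in which an output must tend to zero in the presence of references and disturbances generated by a known exosystem. The main result there, \cite[Thm.~8]{TWC}, characterizes the exact input-state data for which a common \emph{static} regulator exists. Dynamic output feedback and noise were left as open problems.

Much of the later work fixes an internal model and stabilizes the augmented system. Informativity of input-state data for robust regulation is studied in \cite{ZC}. For noisy input-state data of full rank, \cite{Liu} gives a sufficient linear matrix inequality (LMI), based on a common quadratic Lyapunov function. Input-output data affected by an unmeasured exosignal are treated in \cite{BLHD}, with a converse under rank and non-resonance assumptions. The closest results in spirit are model-based: in \cite{ANKP,CS,SSS}, conditions at the frequencies of the exosystem decide whether regulation can be combined with an $H_\infty$ bound. Regulators for restricted classes of perturbations are studied in \cite{LP}.

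Our aim is to decide when \emph{any} linear time-invariant regulator for all compatible systems exists. The $H_\infty$ theory does not settle this. It treats the uncertainty as complex, whereas the compatible systems are real, and for real uncertainty the set of robustly stable closed loops is not convex. We show that at each frequency the relevant set is still connected, and that connectedness suffices.

Our contributions are as follows.
\begin{enumerate}
\item We prove that data are informative for regulator design if and only if they are informative for stabilization and pass a finite test at each eigenvalue of the exosystem (Theorem~\ref{th:main}).
\item For exact input-state data we obtain explicit conditions that are strictly weaker than those of \cite{TWC} (Corollary~\ref{c:exact}).
\item For noisy data of full rank the test reduces, under mild assumptions, to the requirement that no compatible system has a zero at an eigenvalue of the exosystem (Corollary~\ref{c:noisy}). This includes data for which no regulator of any order has a common quadratic Lyapunov function.
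\item We show that, for noisy data, the restriction to eigenvalues on the unit circle is sharp (Example~\ref{ex:sharp}).
\end{enumerate}

Section~II states the problem. Section~III rewrites it in terms of closed-loop transfer matrices, and Section~IV develops the tools for real perturbations. Section~V contains the main result, its consequences and examples. Section~VI concludes.

\section{Data-driven tracking and regulation}

We begin with an example in which noise rules out static regulators.

\begin{example}\label{ex:disc}
Consider the scalar system $x_2(t+1)=ax_2(t)+bu(t)$. In an experiment, the inputs $1,0$ produce the states $0,1,0$. During the experiment a noise term $w(t)$ was added to the right-hand side, with $w(0)^2+w(1)^2\le\varepsilon^2$ and $0<\varepsilon<1$. The compatible systems form the disc
\[
a^2+(b-1)^2\le\varepsilon^2 .
\]
Suppose that $x_2$ must track a constant $x_1$. A static law $u=K_1x_1+K_2x_2$ would need $a+b(K_1+K_2)=1$ on the whole disc, which is impossible. The integrator $u(t+1)=u(t)+\alpha(x_1-x_2(t))$ gives the characteristic polynomial $(s-a)(s-1)+\alpha b$. For $0<\alpha<(1-\varepsilon)/2$ this is stable on the whole disc, and tracking is achieved.
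\end{example}

We now describe the general setting. The exosystem, the endosystem and the regulated output are
\begin{align}
x_1(t+1)&=A_1x_1(t),\notag\\
x_2(t+1)&=\Theta\varphi(t)+A_3x_1(t),\label{e:endo}\\
z(t)&=D_1x_1(t)+Dv(t),\notag
\end{align}
where $x_1\in\R^{n_1}$, $x_2\in\R^n$, $u\in\R^m$, $v=\col(x_2,u)$, $D=[D_2\ \ E]$ and
\[
\varphi(t)=\col\big(v(t),\dots,v(t-\ell+1),Fx_1(t)\big).
\]
Only the real matrix $\Theta$ is unknown. For $\ell=1$ and void $F$ this is the setting of \cite{TWC}, with $\Theta=[A_2\ \ B_2]$. Taking $F=I$ and $A_3=0$ makes the coupling with the exosystem unknown too. For $\ell>1$, \eqref{e:endo} is an autoregressive model with output $x_2$, and no state is measured. Throughout, $A_1$ is \emph{anti-stable}: its eigenvalues satisfy $|\lambda|\ge1$. We write $\T$ for the unit circle and $\dagger$ for the Moore--Penrose inverse.

A \emph{controller} is a real linear system, of any finite order, of the form
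\[
\xi(t+1)=A_c\xi(t)+B_c\col(x_1(t),x_2(t)),\qquad u(t)=C_c\xi(t)+K_1x_1(t)+K_2x_2(t).
\]
It \emph{endo-stabilizes} $\Theta$ if all solutions of the controlled system with $x_1=0$ tend to zero. It is a \emph{regulator} for $\Theta$ if, in addition, $z(t)\to0$ for all initial conditions.

The data are
\[
H=[\varphi(0)\ \cdots\ \varphi(\tau-1)],\qquad Z=[x_2(1)\ \cdots\ x_2(\tau)]-A_3X_{1-},
\]
where $X_{1-}$, $X_{2-}$ and $U_-$ collect the samples of $x_1$, $x_2$ and $u$ at times $0,\dots,\tau-1$. Given a noise bound $\Omega\ge0$, the set of compatible endosystems is
\[
\SD=\{\Theta\mid (Z-\Theta H)(Z-\Theta H)^\top\le\Omega\}.
\]
It is assumed to be nonempty. Exact data correspond to $\Omega=0$.

\begin{definition}
The data are \emph{informative for endo-stabilization} if one controller endo-stabilizes every $\Theta\in\SD$. They are \emph{informative for regulator design} if one controller is a regulator for every $\Theta\in\SD$.
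\end{definition}

We use a standard parametrization of $\SD$ (cf.\ \cite{BDT}). Put
\[
\hat\Theta=ZH^\dagger,\qquad Q=\Omega-Z(I-H^\dagger H)Z^\top,\qquad S=I-HH^\dagger .
\]
The inequality defining $\SD$ reads $(\Theta-\hat\Theta)HH^\top(\Theta-\hat\Theta)^\top\le Q$. Hence $Q\ge0$, and $Q>0$ exactly when some system satisfies the noise bound strictly. Factor $Q=LL^\top$ and $HH^\top=H_0H_0^\top$, where $L$ and $H_0$ have full column ranks $p$ and $r$, and put $R=H_0^\dagger$. The inequality holds if and only if $(\Theta-\hat\Theta)H_0=L\Delta$ for some $\Delta$ with $\|\Delta\|\le1$. Since $H_0R+S=I$,
\begin{equation}\label{e:param}
\SD=\{\hat\Theta+L\Delta R+\Xi S\mid \Delta\in\R^{p\times r},\ \|\Delta\|\le1,\ \Xi\text{ real}\},
\end{equation}
and $\col(R,S)$ is injective. Below, $\Delta$ denotes a real matrix with $\|\Delta\|\le 1$ unless stated otherwise.

\section{The regulator problem}

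We start from the classical analysis result, see \cite[Lem.~9.1]{TSH} and \cite[Prop.~3]{TWC}.

\begin{prop}\label{p:classic}
Let $\chi(t+1)=\cA\chi(t)+\mathcal Bx_1(t)$ and $z=\mathcal C\chi+\mathcal Dx_1$, with $\cA$ stable. Let $T$ be the unique solution of $TA_1-\cA T=\mathcal B$. Then $z(t)\to0$ for all initial states if and only if $\mathcal CT+\mathcal D=0$.
\end{prop}

We call the solution $\chi=Tx_1$ the \emph{steady state}. For $\lambda\in\sigma(A_1)$, let $\cX_\lambda\subseteq\C^{n_1}$ be the generalized eigenspace, and let $N_\lambda$ be the restriction of $A_1-\lambda I$ to it. For a rational matrix $G$ with no pole at $\lambda$ and a linear map $\Gamma$ on $\cX_\lambda$, put
\[
G[\Gamma]=\sum_{j\ge0}\frac{1}{j!}G^{(j)}(\lambda)\,\Gamma N_\lambda^j .
\]
If $G$ has no poles in $\sigma(A_1)$ and $\Gamma$ has $n_1$ columns, this defines $G[\Gamma]$ on all of $\C^{n_1}$. We have $(sI)[\Gamma]=\Gamma A_1$ and $G_1[G_2[\Gamma]]=(G_1G_2)[\Gamma]$. So a stable system with transfer matrix $G$ and input $\Gamma x_1$ has steady-state output $G[\Gamma]x_1$.

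Define
\[
\Psi(s)=\col(I,s^{-1}I,\dots,s^{1-\ell}I,0),\qquad P_\Theta(s)=s[I_n\ \ 0]-\Theta\Psi(s),\qquad P=P_{\hat\Theta},
\]
where the zero block has as many rows as $F$. If $v=\Pi x_1$, then $\varphi=\Pi^\varphi x_1$ with $\Pi^\varphi=\Psi[\Pi]+\col(0,F)$. With $\hat A_3=A_3+\hat\Theta\col(0,F)$, the regulator equations of $\hat\Theta$ are
\begin{equation}\label{e:reg}
P[\Pi]=\hat A_3,\qquad D_1+D\Pi=0 .
\end{equation}

\begin{definition}
A matrix $M\in\C^{r\times p}$ is \emph{admissible} if $I-\Delta M$ is nonsingular for all $\Delta$. A \emph{robust response} is a real, stable, strictly proper rational matrix $\Phi$ such that $P\Phi=I$, $S\Psi\Phi=0$, and $R\Psi(s)\Phi(s)L$ is admissible for all $s\in\T$.
\end{definition}

Thus admissible means that the real structured singular value \cite{Qiu} is less than one. Admissible matrices form an open set.

\begin{lemma}\label{l:loop}
The data are informative for endo-stabilization if and only if a robust response exists. They are informative for regulator design if and only if there are a robust response $\Phi$, a real solution $\Pi$ of \eqref{e:reg}, and for each $\lambda\in\sigma(A_1)$ integers $0\le k_1\le k_2\le n_1$, such that
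\begin{gather}
S\Pi^\varphi N_\lambda^{k_1}=0,\qquad \Pi^\varphi N_\lambda^{k_2}=0,\label{e:ord}\\
D\Phi=O((s-\lambda)^{k_1}),\qquad D\Phi L=O((s-\lambda)^{k_2}).\label{e:zero}
\end{gather}
In that case, with $\Phi=\col(\Phi_x,\Phi_u)$ and $\Pi=\col(T,V)$, a common regulator is
\begin{equation}\label{e:ctrl}
\eta=x_2-Tx_1-(s\Phi_x-I)\eta,\qquad u=Vx_1+s\Phi_u\eta ,
\end{equation}
where $s$ is the forward shift and both filters have stable realizations.
\end{lemma}

The realization \eqref{e:ctrl} is borrowed from system level synthesis \cite{WMD}.

\begin{proof}
Fix a controller and let $\cA_\Theta$ be the closed-loop state matrix for $x_1=0$. Apply the controller to $\hat\Theta$, add an input $w$ to the right-hand side of \eqref{e:endo}, and let $\Phi$ be the transfer matrix from $w$ to $v$. It is strictly proper and $P\Phi=I$. The endosystem $\Theta=\hat\Theta+\delta$ is obtained by setting $w=\delta\varphi$, so
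\begin{equation}\label{e:det}
\det(sI-\cA_\Theta)=\det(sI-\cA_{\hat\Theta})\det(I-\delta\Psi\Phi).
\end{equation}
Suppose that $\cA_\Theta$ is stable on $\SD$. For $\delta=\alpha cd^\top S$ with real vectors $c,d$, the last factor is $1-\alpha d^\top S\Psi\Phi c$. Stable monic polynomials of fixed degree have bounded coefficients, and $\alpha\in\R$ is arbitrary, so $S\Psi\Phi=0$. For general $\delta=L\Delta R+\Xi S$ the last factor is then $\det(I-\Delta R\Psi\Phi L)$. Hence $\Phi$ is a robust response. Conversely, let $\cA_{\hat\Theta}$ be stable and $\Phi$ a robust response. By \eqref{e:det}, no $\cA_\Theta$ with $\Theta\in\SD$ has an eigenvalue on $\T$. As $\SD$ is connected, all of them are stable.

Every robust response arises in this way, from \eqref{e:ctrl}. Indeed, $s\Phi_x-I=\hat\Theta\Psi\Phi$ is strictly proper, so \eqref{e:ctrl} is a controller. For $x_1=0$ it gives $v=s\Phi\eta$, and the equation of $\hat\Theta$ then gives $\eta(t+1)=w(t)$. Both identities hold up to decaying terms due to initial conditions. So $\cA_{\hat\Theta}$ is stable and the transfer matrix from $w$ to $v$ is $\Phi$. This proves the first claim. Moreover, if $\Pi$ solves \eqref{e:reg}, then $\eta=0$, $v=\Pi x_1$ is the steady state for $\hat\Theta$.

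Now take any controller that endo-stabilizes all of $\SD$. Let $v=\Pi_\Theta x_1$ be its steady states and put $\Pi=\Pi_{\hat\Theta}$, so that $P[\Pi]=\hat A_3$. By superposition, $\Pi_\Theta=\Pi+\Phi[\delta\Pi_\Theta^\varphi]$. Therefore
\begin{equation}\label{e:ss}
S\Pi_\Theta^\varphi=S\Pi^\varphi,\qquad \Pi_\Theta^\varphi=(I-\Psi\Phi\delta)^{-1}[\Pi^\varphi],
\end{equation}
where the inverse has no poles in $|s|\ge1$ by \eqref{e:det}. By Proposition~\ref{p:classic}, the controller is a common regulator if and only if $D_1+D\Pi=0$ and
\begin{equation}\label{e:err}
(D\Phi L)[\Delta R\Pi_\Theta^\varphi]+(D\Phi)[\Xi S\Pi^\varphi]=0\quad\text{for all }\Theta\in\SD .
\end{equation}
If \eqref{e:ord} and \eqref{e:zero} hold, then $\Pi_\Theta^\varphi N_\lambda^{k_2}=0$ by \eqref{e:ss}, and both terms in \eqref{e:err} vanish.

Conversely, assume \eqref{e:err}. Replace $\delta$ by $\alpha\delta$, divide by $\alpha$, and let $\alpha\downarrow0$. This gives $(D\Phi L)[\Delta R\Pi^\varphi]=0$ and $(D\Phi)[\Xi S\Pi^\varphi]=0$. By linearity these hold for all complex $\Delta$ and $\Xi$ of any norm. We use the following fact: if $G[\Xi\Gamma]=0$ on $\cX_\lambda$ for all $\Xi$, and $k$ is minimal with $\Gamma N_\lambda^k=0$, then $G=O((s-\lambda)^k)$. To see this for $k\ge1$, pick a row $\gamma$ of $\Gamma$ with $\gamma N_\lambda^{k-1}\ne0$. The rows $\gamma N_\lambda^j$, $j<k$, are independent, so choosing $\Xi\Gamma=c\gamma$ gives $G^{(j)}(\lambda)c=0$ for all $j<k$ and all $c$.

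Let $k_1$ and $k'$ be these minimal integers for $\Gamma=S\Pi^\varphi$ and $\Gamma=R\Pi^\varphi$, and put $k_2=\max(k_1,k')$. Then \eqref{e:zero} holds, and \eqref{e:ord} holds because $\col(R,S)$ is injective.
\end{proof}

\section{Real perturbations and boundary interpolation}

On $\C^r\times\C^p$ put $J=\diag(I_r,-I_p)$, $h(e)=e^*Je$ and $b(e)=e^\top Je$. Let $\cK$ be the cone of all vectors $\col(\Delta^\top y,y)$. A real contraction mapping $y$ to $x$ exists if and only if $\|\Re(cx)\|\le\|\Re(cy)\|$ for all $c\in\C$. Hence
\[
\cK=\{e\mid h(e)+|b(e)|\le0\}.
\]
Write $J(e)=e^\top Je$ for real $e$, and consider for $0\le\beta<1$ the real quadratic form
\[
q_\beta(e)=h(e)+\beta\Re b(e)=(1+\beta)J(\Re e)+(1-\beta)J(\Im e).
\]
For a complex subspace $\cE$, let $\kappa_\beta(\cE)$ be the number of nonpositive eigenvalues of $q_\beta$ on $\cE$, regarded as a real space. Put $\cI(\cE)=\{\beta\in(0,1)\mid\kappa_\beta(\cE)\le1\}$.

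The next lemma is a version of known formulas for real perturbation values \cite{Qiu,BRQ,KK}. We give a proof because we need this precise form.

\begin{lemma}\label{l:test}
If $\cE\cap\cK\ne\{0\}$, then $\cI(\cE)$ is empty. If $\cE\cap\cK=\{0\}$, then $\cI(\cE)$ is a nonempty open interval, and $q_\beta$ is degenerate on $\cE$ for only finitely many $\beta\in(0,1)$.
\end{lemma}

\begin{proof}
The first claim holds since $q_\beta\le0$ on $\C e$ for $e\in\cK$. Now let $\cE\cap\cK=\{0\}$, and restrict all forms to $\cE$. We use first-order eigenvalue perturbation: if $\Re b$ is nondegenerate on the radical of $q_\beta$, then the zero eigenvalues of $q_\beta$ take the signs of $\Re b$ on that radical when $\beta$ increases slightly.

Let $\beta>0$ and let $e\ne0$ be in the radical of $q_\beta$. Testing against $e$ and $\mathrm ie$ gives
\begin{equation}\label{e:rad}
h(e)+\beta b(e)=0 .
\end{equation}
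So $b(e)$ is real, and it is nonzero because $e\notin\cK$. Thus $b$ is real and definite on the radical. The degenerate values of $\beta$ are therefore isolated, and they are finite in number because they are roots of a polynomial.

If $h$ is positive definite, put $\beta_0=0$. All small $\beta$ then lie in $\cI(\cE)$. Otherwise, let $\beta_0\in[0,1)$ be the maximum of $-h/|b|$ over the unit vectors with $h\le0$. Scale a maximizer $e_0$ so that $b(e_0)=1$. Then $h+\beta_0|b|\ge0$, with equality at $e_0$. We claim again that all $\beta$ slightly above $\beta_0$ lie in $\cI(\cE)$.

If $\beta_0=0$, then $h\ge0$. Its radical is a complex subspace on which $b$ has no nontrivial zero, so it equals $\C e_0$. There $\Re b$ has one positive and one negative eigenvalue, and the claim follows.

If $\beta_0>0$, note that at $e_0+\alpha f$ with small real $\alpha$ we have $|b|-\Re b=O((\Im b)^2)$. This is $O(\alpha^2)$ in general, and $O(\alpha^4)$ if $\Im(e_0^\top Jf)=0$. The first-order terms in $h+\beta_0|b|\ge0$ show that $e_0$ is in the radical of $q_{\beta_0}$, so $b$ is positive definite on that radical. The second-order terms show that $q_{\beta_0}\ge0$ on the real hyperplane $\Im(e_0^\top Jf)=0$. So $q_{\beta_0}$ has at most one negative eigenvalue, and the claim follows.

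The set $\cI(\cE)$ is open. It lies in $(\beta_0,1)$, because $q_\beta\le0$ on $\C e_0$ for $0<\beta\le\beta_0$. Suppose that one of its components has left endpoint $\beta_1>\beta_0$. Then $\kappa_\beta$ drops as $\beta$ increases from $\beta_1$, so $b(e)>0$ for some $e$ in the radical of $q_{\beta_1}$. By \eqref{e:rad}, $h(e)<0$ and $-h(e)/|b(e)|=\beta_1$. This contradicts the definition of $\beta_0$. So there is only one component.
\end{proof}

The following completion theorem is the key step. Its proof is modelled on the linear fractional description of Nevanlinna--Pick--Takagi interpolants \cite{BGR}, but is self-contained.

\begin{lemma}\label{l:complete}
Let $M_0\in\C^{r\times p}$ and $B\in\C^{r\times a}$. The set
\[
\mathcal Y=\{Y\in\C^{a\times p}\mid M_0+BY\text{ is admissible}\}
\]
is nonempty if and only if
\begin{equation}\label{e:rank}
[\,I-\Delta M_0\ \ \ \Delta B\,]\text{ has full row rank for all }\Delta .
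\end{equation}
In that case $\mathcal Y$ is path connected. If, moreover, $M_0$ and $B$ are real, then the real elements of $\mathcal Y$ form a nonempty convex set.
\end{lemma}

\begin{proof}
Necessity of \eqref{e:rank} is clear. By the graph of $M$ we mean $\{\col(x,M^\top x)\mid x\in\C^r\}$. Put
\begin{equation}\label{e:E}
\cE_0=\{\col(x,M_0^\top x)\mid B^\top x=0\}.
\end{equation}
Transposition gives three facts. A matrix is admissible if and only if its graph meets $\cK$ only in $0$. Condition \eqref{e:rank} says that $\cE_0\cap\cK=\{0\}$. The matrices $M_0+BY$ are exactly those whose graphs contain $\cE_0$.

Assume \eqref{e:rank}. A real matrix is admissible if and only if its norm is less than one. If $M_0$ and $B$ are real, then $\cE_0\cap\cK=\{0\}$ gives $\|(I-BB^\dagger)M_0\|<1$. This proves the last claim. For the complex case, fix $\beta\in(0,1)$ in Steps 1 and 2, and write $q=q_\beta$, $\kappa=\kappa_\beta$.

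\emph{Step 1. If $q$ is nondegenerate on a complex subspace $\cE$, there is a complex-linear map $\iota:\C^{r+p}\to\C^{r+p}$ with kernel $\cE$ such that
\begin{equation}\label{e:add}
\kappa(\cF)=\kappa(\cE)+\kappa(\iota\cF)\quad\text{for all complex subspaces }\cF\supseteq\cE .
\end{equation}}
Let $\mathsf T$ be multiplication by $\mathrm i\gamma$, where $\gamma^2=(1-\beta)/(1+\beta)$. Direct computation gives
\begin{equation}\label{e:stein}
q(e)-q(\mathsf Te)=cJ(\Re e),\qquad c=(1+\beta)(1-\gamma^4)>0 .
\end{equation}
Identify $\C^{r+p}/\cE$, as a real space, with the $q$-orthogonal complement of $\cE$. This gives a nondegenerate form $\tilde q$ on the quotient. Let $\tilde{\mathsf T}$ be multiplication by $\mathrm i\gamma$ on the quotient. In real coordinates, let $\mathsf Q$ and $\tilde{\mathsf Q}$ be the matrices of $q$ and $\tilde q$, and let $\mathsf C$ be the quotient map. Then $\tilde{\mathsf Q}^{-1}=\mathsf C\mathsf Q^{-1}\mathsf C^\top$ and $\tilde{\mathsf T}\mathsf C=\mathsf C\mathsf T$, so
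\[
\tilde{\mathsf Q}^{-1}-\tilde{\mathsf T}\tilde{\mathsf Q}^{-1}\tilde{\mathsf T}^\top=\mathsf C(\mathsf Q^{-1}-\mathsf T\mathsf Q^{-1}\mathsf T^\top)\mathsf C^\top .
\]
The matrices $\mathsf Q-\mathsf T^\top\mathsf Q\mathsf T$ and $\mathsf Q^{-1}-\mathsf T\mathsf Q^{-1}\mathsf T^\top$ have the same inertia, being the two Schur complements in $\left[\begin{smallmatrix}\mathsf Q&\mathsf T^\top\\ \mathsf T&\mathsf Q^{-1}\end{smallmatrix}\right]$. The same holds with tildes. By \eqref{e:stein}, the form $\tilde q-\tilde q\circ\tilde{\mathsf T}$ therefore has at most $r$ positive and at most $p$ negative eigenvalues. So it equals $cJ\circ\mu$ for a real-linear map $\mu$ into $\R^{r+p}$.

The map $\tilde\iota(f)=\mu(f)-\mathrm i\mu(\mathrm if)$ is complex-linear with real part $\mu$. By \eqref{e:stein}, the form $d=\tilde q-q\circ\tilde\iota$ satisfies $d=d\circ\tilde{\mathsf T}$. Hence $d=d\circ\tilde{\mathsf T}^2=\gamma^4d$, and $d=0$. Thus $\tilde\iota$ is an isometry, and it is injective because $\tilde q$ is nondegenerate. The map $\iota=\tilde\iota\,\mathsf C$ satisfies \eqref{e:add}.

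\emph{Step 2. For $j\in\{0,1\}$ let $\cG_j$ be the set of $r$-dimensional complex subspaces with $\kappa\le j$. Every complex subspace $\cE$ with $\kappa(\cE)\le j$ lies in a member of $\cG_j$. If $\kappa(\cE)\le1$ and $q$ is nondegenerate on $\cE$, the members of $\cG_1$ that contain $\cE$ form a connected set.}

We have $q(\col(x,y))=\|x\|_\beta^2-\|y\|_\beta^2$ for suitable Euclidean norms. So a complex subspace with $\kappa\le1$ meets $\{0\}\times\C^p$ trivially and has dimension at most $r$. Thus $\cG_j$ consists of the graphs of a set of matrices. This set is star-shaped about $0$, so $\cG_j$ is nonempty and connected.

Suppose that $q$ is nondegenerate on $\cE$, and let $\cG\in\cG_{j-\kappa(\cE)}$. The preimage $\iota^{-1}\cG$ contains $\cE$ and has dimension at least $r$. By \eqref{e:add} it has $\kappa\le j$. Hence it has dimension exactly $r$ and belongs to $\cG_j$. This proves existence in the nondegenerate case.

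In general, multiply the $y$-component of $\cE$ by $1+\alpha$. For small $\alpha>0$ this preserves $\kappa\le j$. It also makes $q$ nondegenerate, because $\|x\|_\beta^2$ is positive definite on $\cE$. Extend the new subspace to a member of $\cG_j$ and scale back, using star-shapedness.

For the last statement, consider the map $\cG\mapsto\iota^{-1}\cG$ on $\cG_{1-\kappa(\cE)}$. It is continuous, since it sends the graph of $M$ to the kernel of $[M^\top\ \ {-I}]\,\iota$, which has constant rank. Let $\cF\in\cG_1$ contain $\cE$. By \eqref{e:add} and the existence statement, $\iota\cF$ lies in some $\cG\in\cG_{1-\kappa(\cE)}$. Then $\cF=\iota^{-1}\cG$ by dimension. So the set in question is a continuous image of a connected set.

\emph{Step 3.} Let $\mathcal O$ be the open set of pairs $(\beta,Y)$, $0<\beta<1$, for which the graph of $M_0+BY$ has $\kappa_\beta\le1$. By Lemma~\ref{l:test}, its projection to the second coordinate is $\mathcal Y$. By Step 2, its projection to the first coordinate is the nonempty interval $\cI(\cE_0)$. By Step 2 and Lemma~\ref{l:test}, all but finitely many of its fibres over this interval are connected.

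If $\mathcal O$ were a disjoint union of two nonempty open sets, their projections to $\cI(\cE_0)$ would overlap in a nonempty open set. Every fibre over that set would be disconnected, which is impossible. So $\mathcal O$ and $\mathcal Y$ are nonempty and connected. Being open, $\mathcal Y$ is path connected.
\end{proof}

The last lemma turns a path into a stable transfer matrix. It plays the role of the low-gain argument for tuning regulators \cite{Dav}.

\begin{lemma}\label{l:interp}
Let $\Lambda\subset\T$ be finite and closed under conjugation. Let $\cU$ be an open subset of $\T\times\C^{a\times n}$ that contains $\T\times\{0\}$, and let $Y_*$ be a real polynomial matrix in $1/s$. Suppose that for each $\lambda\in\Lambda$ there is a path $g_\lambda$ from $0$ to $Y_*(\lambda)$ with $\{\lambda\}\times g_\lambda([0,1])\subset\cU$ and $g_{\bar\lambda}=\overline{g_\lambda}$. Then for every $k$ there is a real, stable, proper rational $Y$ such that $(s,Y(s))\in\cU$ for all $s\in\T$, and $Y-Y_*=O((s-\lambda)^k)$ for all $\lambda\in\Lambda$.
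\end{lemma}

\begin{proof}
By Weierstrass' theorem we may take the paths to be polynomial. Let $\mathcal C\subset\cU$ be the compact union of $\T\times\{0\}$ and the sets $\{\lambda\}\times g_\lambda([0,1])$. Choose $\rho>0$ such that the $4\rho$-neighbourhood of $\mathcal C$ lies in $\cU$. For $0<\alpha<1$ and $c>0$ put
\[
f_\lambda(s)=\frac1{1+c(1-\lambda/s)^\alpha},\qquad Y_0(s)=\sum_{\lambda\in\Lambda}g_\lambda(f_\lambda(s)).
\]
These functions are continuous on $|s|\ge1$ and holomorphic on $|s|>1$, including $\infty$. Also $Y_0(\bar s)=\overline{Y_0(s)}$ and $f_\lambda(\lambda)=1$. Since $|\arg(1-\lambda/s)^\alpha|\le\alpha\pi/2$, the values of $f_\lambda$ lie within $\alpha\pi/2$ of $[0,1]$. As $c\to\infty$, $f_\lambda\to0$ uniformly outside each neighbourhood of $\lambda$. Take $\alpha$ small and then $c$ large. Then the graph of $Y_0$ over $\T$ lies within $\rho$ of $\mathcal C$, and $\|Y_0-Y_*\|<\rho$ on $\Lambda$.

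By Fej\'er's theorem there is a real polynomial matrix $Y_1$ in $1/s$ with $\|Y_1-Y_0+Y_*\|<\rho$ on $\T$. For $\theta>0$ put
\[
\omega(s)=\prod_{\lambda\in\Lambda}\Big(\frac{s-\lambda}{(1+\theta)s-\lambda}\Big)^k,\qquad Y=Y_*+\omega Y_1 .
\]
Then $Y$ is real, stable and proper, and it satisfies the interpolation conditions. On $\T$ we have $|\omega|\le1$, and $\omega\to1$ uniformly outside each neighbourhood of $\Lambda$ as $\theta\downarrow0$. So for small $\theta$,
\[
Y-Y_0=(1-\omega)(Y_*-Y_0)+\omega(Y_1-Y_0+Y_*)
\]
has norm less than $3\rho$ on $\T$.
\end{proof}

\section{The data-driven regulator problem}

For $\lambda\in\sigma(A_1)$, an integer $k\ge0$ and a subspace $\mathcal L\subseteq\C^n$, let $\cV_\lambda^k(\mathcal L)$ be the space of values $v(\lambda)$ of complex polynomial vectors $v(s)$ such that
\begin{equation}\label{e:V}
\Psi(s)v(s)\in\im H\ \text{ and }\ P(s)v(s)\in\mathcal L\ \text{ for all }s\ne0,\qquad Dv=O((s-\lambda)^k).
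\end{equation}
Images are taken over $\C$. Rational vectors with no pole at $\lambda$ give the same space, as one sees by clearing denominators. We can now state our main result.

\begin{theorem}\label{th:main}
Let $A_1$ be anti-stable. If $Q\ne0$, assume that $\sigma(A_1)\subset\T$. Then the data are informative for regulator design if and only if they are informative for endo-stabilization and, for each $\lambda\in\sigma(A_1)$, there are integers $0\le k_1\le k_2\le n_1$ such that:
\begin{enumerate}
\item on $\cX_\lambda$, the equations \eqref{e:reg} have a solution $\Pi$ with $\im\Pi^\varphi N_\lambda^{k_1}\subseteq\im H$ and $\Pi^\varphi N_\lambda^{k_2}=0$;
\item $P(\lambda)\,\cV_\lambda^{k_1}(\C^n)=\C^n$;
\item $P_\Theta(\lambda)\,\cV_\lambda^{k_2}(\im Q)=\im Q$ for all $\Theta\in\SD$.
\end{enumerate}
\end{theorem}

We first explain how the conditions are checked. Condition 1) is a system of linear equations. The first two requirements in \eqref{e:V} define a free module of polynomial vectors. In a basis of this module, the third requirement is a finite linear condition on Taylor coefficients. So the spaces $\cV^k_\lambda$ are found by linear algebra, and 2) is a rank test.

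Condition 3) is automatic if $Q=0$. Otherwise, write $\mathcal W=\cV_\lambda^{k_2}(\im Q)$ and proceed as follows.
\begin{itemize}
\item Find $X_0$ with columns in $\mathcal W$ and $P(\lambda)X_0=L$. If there is none, 3) fails for $\hat\Theta$.
\item Let the columns of $B_0$ span $\mathcal W\cap\ker P(\lambda)$, and put $M_0=R\Psi(\lambda)X_0$, $B=R\Psi(\lambda)B_0$. Then $\mathcal W=\im[X_0\ \ B_0]$, and by \eqref{e:param},
\[
P_\Theta(\lambda)[X_0\ \ B_0]=L\,[\,I-\Delta M_0\ \ \ {-\Delta B}\,].
\]
So 3) is equivalent to \eqref{e:rank}.
\item Check that $\cI(\cE_0)\ne\emptyset$, with $\cE_0$ as in \eqref{e:E}. By Lemma~\ref{l:test}, this requires only the inertia of a symmetric pencil between its finitely many eigenvalues.
\end{itemize}
The proof below turns any common endo-stabilizing controller into a common regulator. For noisy data, such a controller may be sought through the LMIs of \cite{WCM,WECT}.

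\begin{proof}
\emph{Necessity.} Take $\Phi,\Pi,k_1,k_2$ from Lemma~\ref{l:loop}. Then \eqref{e:ord} is 1). By \eqref{e:zero}, the columns of $\Phi(\lambda)$ lie in $\cV_\lambda^{k_1}(\C^n)$, which gives 2). The columns of $\Phi(\lambda)L$ lie in $\cV_\lambda^{k_2}(\im Q)$, and
\[
P_\Theta(\lambda)\Phi(\lambda)L=L\big(I-\Delta R\Psi(\lambda)\Phi(\lambda)L\big).
\]
The last factor is nonsingular by \eqref{e:det}. Since $P_\Theta(\lambda)$ always maps $\cV_\lambda^{k_2}(\im Q)$ into $\im Q$, we obtain 3).

\emph{Sufficiency.} All conditions are invariant under conjugation. We make real choices at real eigenvalues and conjugate choices at conjugate eigenvalues. The maps in 1) then combine to a real solution $\Pi$ of \eqref{e:reg} that satisfies \eqref{e:ord}. By Lemma~\ref{l:loop}, it remains to find a robust response that satisfies \eqref{e:zero}.

We first solve this problem locally at an eigenvalue $\lambda$. By 3) and Lemma~\ref{l:complete}, there is a matrix $X=X_0+B_0Y$ with columns in $\cV_\lambda^{k_2}(\im Q)$ such that $P(\lambda)X=L$ and $R\Psi(\lambda)X$ is admissible. Choose a polynomial matrix $\tilde X$ with $\tilde X(\lambda)=X$ whose columns satisfy \eqref{e:V} for $k_2$ and $\im Q$. Then $P\tilde X=LU$ for a rational matrix $U$ with $U(\lambda)=I$. So $\Phi'=\tilde XU^{-1}$ has no pole at $\lambda$, and
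\[
\Phi'(\lambda)=X,\qquad P\Phi'=L,\qquad S\Psi\Phi'=0,\qquad D\Phi'=O((s-\lambda)^{k_2}).
\]
In the same way, 2) yields $\Phi''$ with no pole at $\lambda$ such that $P\Phi''=I$, $S\Psi\Phi''=0$ and $D\Phi''=O((s-\lambda)^{k_1})$. Put
\[
\Phi_\lambda=\Phi'L^\dagger+\Phi''(I-LL^\dagger),
\]
omitting the terms with $L$ if $Q=0$. Then $P\Phi_\lambda=I$ and $S\Psi\Phi_\lambda=0$. Moreover, $\Phi_\lambda$ satisfies \eqref{e:zero} at $\lambda$, and $R\Psi(\lambda)\Phi_\lambda(\lambda)L=R\Psi(\lambda)X$ is admissible.

We now glue the local solutions. By Lemma~\ref{l:loop} there is a robust response $\Phi_0$. If $\col(P,S\Psi)$ has trivial rational kernel, then $\Phi_\lambda=\Phi_0$ for all $\lambda$ and we are done. Otherwise, take a real polynomial basis of this kernel that has full column rank at every point, such as a minimal basis \cite{For}. Divide it by a power of $s$ to obtain a strictly proper matrix $G$. Then $\Phi_\lambda=\Phi_0+GY_\lambda$, where $Y_\lambda$ is rational with no pole at $\lambda$. By Hermite interpolation, there is a real polynomial matrix $Y_*$ in $1/s$ with $Y_*-Y_\lambda=O((s-\lambda)^{n_1})$ for all $\lambda$.

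Let $Y$ be real, stable and proper, with $Y-Y_*=O((s-\lambda)^{n_1})$ for all $\lambda$. Then $\Phi=\Phi_0+GY$ satisfies \eqref{e:zero} and has all properties of a robust response, except possibly admissibility. If $Q=0$, admissibility is vacuous and we take $Y=Y_*$. If $Q\neq 0$, consider the open set
\[
\cU=\{(s,Y)\mid s\in\T,\ R\Psi(s)(\Phi_0(s)+G(s)Y)L\text{ is admissible}\}.
\]
It contains $\T\times\{0\}$ and the points $(\lambda,Y_*(\lambda))$. Its slice at $\lambda$ is the preimage, under the surjective linear map $Y\mapsto YL$, of a nonempty set of the type in Lemma~\ref{l:complete}. So the slice is path connected, and for real $\lambda$ its real elements form a convex set. Hence the paths required in Lemma~\ref{l:interp} exist. That lemma provides a $Y$ for which $\Phi$ is a robust response.
\end{proof}

Two special cases deserve a separate statement. If $\ell=1$ or $H$ has full row rank, then for all $k\ge1$ the space $\cV_\lambda^k(\C^n)$ equals
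\[
\cV=\{v\in\ker D\mid \Psi(1)v\in\im H\}.
\]
We use the following observation.
\begin{quote}
$(*)$ If $P(\lambda)\cV=\C^n$ and $D_1\cX_\lambda\subseteq\im D$, then 1) holds with $k_1=k_2=n_1$.
\end{quote}
Indeed, $P$ then has a rational right inverse $G$ with values in $\cV$ and no pole at $\lambda$. With $\Pi_0=-D^\dagger D_1$, the map $\Pi_0+G[\hat A_3-P[\Pi_0]]$ solves \eqref{e:reg} on $\cX_\lambda$.

For $\ell=1$ put $C=\col(D_2X_{2-}+EU_-,\,FX_{1-})$, so that $\cV=\col(X_{2-},U_-)\ker C$.

\begin{corollary}\label{c:exact}
Let $\ell=1$ and $\Omega=0$. The data are informative for regulator design if and only if $X_{2-}$ has a right inverse $X_{2-}^\sharp$ such that $ZX_{2-}^\sharp$ is stable and $FX_{1-}X_{2-}^\sharp=0$, and for each $\lambda\in\sigma(A_1)$ at least one of the following holds:
\begin{itemize}
\item[(i)] $(\lambda X_{2-}-Z)\ker C=\C^n$ and $D_1\cX_\lambda\subseteq\im[D_2\ \ E]$;
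\item[(ii)] on $\cX_\lambda$ there is a solution $W$ of
\[
X_{2-}WA_1-ZW=A_3,\qquad FX_{1-}W=F,\qquad D_1+(D_2X_{2-}+EU_-)W=0 .
\]
\end{itemize}
\end{corollary}

\begin{proof}
Here $\Theta H=Z$ on $\SD$. Given $X_{2-}^\sharp$, the law $u=U_-X_{2-}^\sharp x_2$ gives the closed-loop matrix $ZX_{2-}^\sharp$ for all $\Theta\in\SD$. Conversely, let $\Phi$ be a robust response, and let the real columns of $O$ span $\ker FX_{1-}$. Then $\Psi\Phi=HOG$ with $G$ stable and strictly proper, and $(sX_{2-}-Z)OG=I$. So $X_{2-}O$ has a right inverse $X'$, and $(sX_{2-}-Z)O$ has full row rank for $|s|\ge1$. Let the real columns of $X''$ span $\ker X_{2-}O$. By the Hautus test, $(ZOX',ZOX'')$ is stabilizable, say by $K$. Take $X_{2-}^\sharp=O(X'+X''K)$. So the first condition is informativity for endo-stabilization.

Now apply Theorem~\ref{th:main}, where we may take $k_2=n_1$. For $k_1=0$, condition 2) follows from the existence of a robust response, and 1) becomes (ii) on writing $\Pi^\varphi=HW$. For $k_1\ge1$, condition 2) is the first half of (i), and 1) implies the second half. Conversely, (i) implies 1) and 2) with $k_1=n_1$, by $(*)$.
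\end{proof}

For void $F$, the two conditions of \cite[Thm.~8]{TWC} imply, respectively, (i) at all eigenvalues and (ii) at all eigenvalues. Example~\ref{ex:exact} shows that Corollary~\ref{c:exact} covers strictly more data.

Call $\lambda\in\sigma(A_1)$ \emph{active} if $\col(A_3,D_1,F)$ does not vanish on $\cX_\lambda$.

\begin{corollary}\label{c:noisy}
Let $Q>0$ and $\sigma(A_1)\subset\T$. Suppose that $\ell=1$ or that $H$ has full row rank. The data are informative for regulator design if and only if they are informative for endo-stabilization, $\im D_1\subseteq\im D$, and
\begin{equation}\label{e:nonres}
P_\Theta(\lambda)\cV=\C^n\quad\text{for all }\Theta\in\SD\text{ and all active }\lambda .
\end{equation}
In that case there is a common regulator that measures only $x_2$ and $z$.

For $\ell=1$, let $O$ have real orthonormal columns spanning $\im H^\top\cap\ker C$, and put $M=(\lambda X_{2-}-Z)O$. Then \eqref{e:nonres} holds at $\lambda$ if and only if, for some $\beta\in(0,1)$, the matrix
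\begin{equation}\label{e:pencil}
\begin{bmatrix}MM^*-Q&\beta(MM^\top-Q)\\ \beta(\bar MM^*-Q)&\bar MM^\top-Q\end{bmatrix}
\end{equation}
has at least $2n-1$ positive eigenvalues.
\end{corollary}

If $H$ and $D$ have full row rank, \eqref{e:nonres} says that $\col(P_\Theta(\lambda),D)$ has full row rank. In other words, no compatible system has a zero at an active eigenvalue.

\begin{proof}
At an active eigenvalue, \eqref{e:reg} excludes $\Pi^\varphi=0$. So $k_2\ge1$, and 3) is \eqref{e:nonres}. The inclusion $\im D_1\subseteq\im D$ follows from \eqref{e:reg}. Conversely, at active eigenvalues take $k_1=k_2=n_1$ and use $(*)$. At the others take $\Pi=0$ and $k_1=k_2=0$. There, 2) and 3) follow from the existence of a robust response, as in the necessity part of Theorem~\ref{th:main}.

Let $\Phi$ be the response constructed with these integers, and use \eqref{e:ctrl} with $\col(T,V)=\Pi_0=-D^\dagger D_1$. The steady state for $\hat\Theta$ is $\Pi=\Pi_0+\Phi[\hat A_3-P[\Pi_0]]$. On $\cX_\lambda$ it satisfies $D\Pi=-D_1$ if $\lambda$ is active, by \eqref{e:zero}, and it vanishes otherwise. So \eqref{e:reg}, \eqref{e:ord} and \eqref{e:zero} hold, and the proof of Lemma~\ref{l:loop} shows that this controller is a common regulator. It uses $x_1$ only through $D_1x_1=z-Dv$. By the Cayley--Hamilton theorem, $D_1x_1(t)$ is a fixed linear combination of the $n_1$ previous values of $z-Dv$, and we substitute this combination. The added delay line is driven by $D_1x_1$ alone, so it affects neither stability nor the steady state.

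For $\ell=1$ we have $\cV=\im(\col(X_{2-},U_-)O)$ and $P_\Theta(\lambda)\col(X_{2-},U_-)O=M-L\Delta RHO$. Since $RHO$ has orthonormal columns, $\Delta RHO$ ranges over all real contractions of its size. So \eqref{e:nonres} at $\lambda$ says that $\{\col(M^\top y,L^\top y)\mid y\in\C^n\}$ meets the corresponding cone $\cK$ only in $0$. The Hermitian form \eqref{e:pencil}, evaluated at $\col(\bar y,y)$, equals $2q_\beta(\col(M^\top y,L^\top y))$. Now apply Lemma~\ref{l:test}.
\end{proof}

\begin{example}\label{ex:exact}
Let $n=\ell=1$, $m=2$, $A_1=1$, $A_3=0$ and $z=\col(x_2,u_2-x_1)$, with $F$ void. The exact data are the states $0,1,0$, with $u_1=(1,0)$ and $u_2=(0,0)$. The compatible systems are $x_2(t+1)=u_1(t)+bu_2(t)$ with $b\in\R$.

Both conditions of \cite[Thm.~8]{TWC} fail. The first row of $D_2+EK_2=0$ reads $1=0$, and the second row of $D_1+CW=0$ reads $-1=0$. So no common static regulator exists. However, the conditions of Corollary~\ref{c:exact} hold, with $X_{2-}^\sharp=\col(0,1)$ and alternative (i). A common regulator is $u_1(t)=u_1(t-1)-x_2(t)$, $u_2=x_1$.
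\end{example}

The next example shows that requiring a common Lyapunov function is a real restriction.

\begin{example}
Take the data of Example~\ref{ex:disc}, for which $\hat\Theta=[0\ \ 1]$, $R=I$ and $L=\varepsilon$. Let $A_1$ be the rotation by $\pi/3$, and let $z=u-x_2+D_1x_1$ with $D_1\ne0$. The law $u=0$ endo-stabilizes all compatible systems. The space $\cV$ is spanned by $\col(1,1)$, and $P_\Theta(\lambda)\col(1,1)=\lambda-a-b\ne0$ for $\lambda=e^{\pm\mathrm i\pi/3}$. By Corollary~\ref{c:noisy}, the data are informative for every $\varepsilon<1$.

By Lemma~\ref{l:loop}, every common regulator has $D\Phi(\lambda)=0$. Hence $\Phi(\lambda)=\col(1,1)/(\lambda-1)$ and $\|R\Phi(\lambda)L\|=\sqrt2\,\varepsilon$. The matrices $\cA+\mathcal B\Delta\mathcal C$ have a common quadratic Lyapunov function only if $\|\mathcal C(sI-\cA)^{-1}\mathcal B\|<1$ on $\T$, see \cite{PD}. So for $1/\sqrt2\le\varepsilon<1$, no regulator of any order has a common quadratic Lyapunov function.
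\end{example}

Finally, we show that the assumption $\sigma(A_1)\subset\T$ cannot be relaxed when $Q\ne0$.

\begin{example}\label{ex:sharp}
Let $A_1$ be any anti-stable matrix with an eigenvalue $\lambda$ such that $|\lambda|>1$. Take the data of Example~\ref{ex:disc} with
\[
\frac{2|\lambda|}{1+|\lambda|^2}<\varepsilon<1,
\]
and let $z=x_2+D_1x_1$, with $D_1$ nonzero on $\cX_\lambda$. The data are informative for endo-stabilization. The space $\cV$ is spanned by $\col(0,1)$, and $P_\Theta(s)\col(0,1)=-b\ne0$. By $(*)$, all conditions of Theorem~\ref{th:main} hold with $k_1=k_2=n_1$.

Suppose that a common regulator exists. Lemma~\ref{l:loop} gives $\Phi_x(\lambda)=0$, and $s\Phi_x-\Phi_u=1$ then gives $\Phi_u(\lambda)=-1$. By \eqref{e:det}, applied to the systems with $a=0$, the function $\varepsilon\Phi_u$ omits $(-\infty,-1]\cup[1,\infty)$ on $|s|\ge1$. The complement of these two rays is the conformal image of the unit disc under $\zeta\mapsto2\zeta/(1+\zeta^2)$. So $\varepsilon\Phi_u=2\zeta/(1+\zeta^2)$, where $\zeta(s)$ is holomorphic on $|s|>1$, with $|\zeta|<1$ and $\zeta(\infty)=0$. The value $\zeta(\lambda)$ is real, and $|\zeta(\lambda)|\le1/|\lambda|$ by the Schwarz lemma. Hence $\varepsilon\le2|\lambda|/(1+|\lambda|^2)$, a contradiction. The data are therefore not informative for regulator design.
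\end{example}

\section{Conclusions}

We have shown that informativity for dynamic regulator design splits into informativity for endo-stabilization and a finite test at each eigenvalue of the exosystem. This holds for input-state and autoregressive input-output data of any rank, without a common Lyapunov function. For noisy data the splitting is valid in general exactly for exosystems with spectrum on the unit circle.

Some questions remain. For exact input-state data our criterion is fully explicit. For noisy data it retains informativity for endo-stabilization, which is plainly necessary. For that property we know only sufficient LMI tests, and we do not give an exact one. We also give no bound on the order of the regulator, and we do not treat controllers that measure only part of $x_2$. Finally, our results concern linear time-invariant controllers. Nonlinear dynamic feedback can stabilize larger families of systems \cite{SHW}, and its informativity conditions may differ.

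\end{document}
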